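# An elementary proof of the uniqueness of asymptotic ℓ_p structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniqueness theorem of Maurey, Milman and Tomczak-Jaegermann concerns a Banach space whose asymptotic spaces are uniformly isomorphic to $\ell_p^n$, where $1\le p<\infty$. It says that their natural bases are then uniformly equivalent to the unit vector basis. We give a self-contained proof which, after one ultrafilter limit, is finite-dimensional and uses nothing deeper than Khintchine's inequality. It also covers $p=\infty$.

## 1. Introduction

Let $X$ be an infinite-dimensional Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. Write $\operatorname{cof}(X)$ for its closed subspaces of finite codimension, and $S_Y$ for the unit sphere of $Y$. A normalized basis $(e_i)_{i\le n}$ of a normed space $E$ is *asymptotic* for $X$ if, for every $\varepsilon>0$,
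$$
\forall Y_1\in\operatorname{cof}(X)\ \exists y_1\in S_{Y_1}\ \cdots\ \forall Y_n\in\operatorname{cof}(X)\ \exists y_n\in S_{Y_n}:\quad (y_i)\text{ is }(1+\varepsilon)\text{-equivalent to }(e_i). \tag{1}
$$
We then call $E$ an *asymptotic space* of $X$. We read (1) as a winning strategy against an opponent who chooses the subspaces. The Banach–Mazur distance is denoted by $d_{BM}$.

**Theorem.** *Let $1\le p\le\infty$. Suppose that $d_{BM}(E,\ell_p^{\dim E})\le C$ for every asymptotic space $E$ of $X$. Then every asymptotic basis $(e_i)_{i\le n}$ is equivalent to the unit vector basis of $\ell_p^n$, with a constant depending only on $p$ and $C$. In other words, $X$ is an asymptotic-$\ell_p$ space.*

### Previous work

For $1\le p<\infty$ this is the uniqueness theorem of Maurey, Milman and Tomczak-Jaegermann [MMT, Theorem 3.1]. Their proof is the only one I know in the literature. It constructs a universal asymptotic version of $X$, embeds it in $L_p$, and then uses:

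- the unconditionality of the Haar system;
- the Krivine–Maurey stability of $L_p$;
- the Johnson–Maurey–Schechtman–Tzafriri theorem on symmetric bases of $\ell_p^n$;
- Dor's disjointification theorem;
- the Kadec–Pełczyński method.

For $1<p<\infty$ one can shorten it by quoting the Johnson–Odell theorem on $\mathcal L_p$-spaces not containing $\ell_2$ [JO], but this moves the difficulty into the citation.

At $p=1$, the argument in the arXiv version of [MMT] needs an additional step. The lower estimate in §3.3.4 uses the unconditionality of asymptotic bases, which §3.2.1 establishes only for $1<p<\infty$. The other input to that estimate, a fixed amount of mass on disjoint sets, does not suffice alone. For example, the unit vectors $(\delta_i-\delta_{i-1})/2$ in $\ell_1$ have mass $1/2$ on the disjoint sets $\{i\}$, yet their partial sums have norm $1$.

The case $p=\infty$ is excluded in [MMT]. The closest result I know is due to Freeman, Odell, Sarı and Zheng [FOSZ, Theorem 4.6]: a separable space not containing $\ell_1$ is asymptotic-$c_0$ if all its asymptotic models generated by normalized weakly null arrays are equivalent to the $c_0$ basis.

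### What is new

The proof below needs no asymptotic version and no embedding in $L_p$, and it quotes none of the results above.

- The whole range $1<p<\infty$ follows from one counting lemma, applied simultaneously to a basis and its dual basis (§3). The equivalence constant is $O_p(C^2)$.
- The case $p=\infty$ follows by superposing copies of the basis with all choices of signs (§4). The constant is $O(C^6)$. I have not seen this case stated, although it may also be approachable through [FOSZ].
- The case $p=1$ gets a complete proof, by a second superposition (§5).

Several ingredients adapt classical ideas. They are credited where they occur, and all are proved here.

Throughout, $\sigma_i$ denotes a sign, and under $\mathbb E$ the signs are independent and uniform. We use Khintchine's inequality in the form
$$
\tfrac12\|b\|_2\le\mathbb E\Big|\sum\sigma_ib_i\Big|\le\|b\|_2 .
$$
We also use two textbook facts: $\ell_r$ has type $\min(r,2)$ for $r<\infty$, and $d_{BM}(\ell_r^k,\ell_2^k)=k^{1/2-1/r}$ for $r>2$.

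From now on $X$ satisfies the hypothesis of the theorem, and $(e_i)_{i\le n}$ is a fixed asymptotic basis.

## 2. Copies of the basis along a forest

A *forest* is a finite partially ordered set $(T,\preceq)$ in which each set $\{s:s\preceq t\}$ is a chain. Let $|t|$ be the size of this chain. A subset of $T$ is *closed* if it contains all predecessors of its elements.

**Lemma 1.** *Let $T$ be a forest with $|t|\le n$ for all $t$, listed in any order in which predecessors come first. There is a normed space $F$ with a normalized monotone basis $(x_t)_{t\in T}$, in this order, such that:*

*(a) for each $t$, the sequence $(x_s)_{s\preceq t}$ is isometrically equivalent to $(e_i)_{i\le|t|}$;*

*(b) the coordinate projection $P_S$ has norm at most $1$ whenever $S$ is closed;*

*(c) every normalized block basis of $(x_t)$ is asymptotic. In particular, its span is $C$-isomorphic to $\ell_p^k$, where $k$ is its length.*

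Parts (a) and (c) are versions of [MMT, 1.8.3 and 2.5.1]. Part (b) adapts the suppression unconditionality of weakly null spreading models and asymptotic models [BS, HO]. It is the source of the simplification.

*Proof.* Direct $I=\operatorname{cof}(X)\times(0,1)$ by letting both coordinates decrease. Let $\mathcal U$ be an ultrafilter on $I$ containing all tails. For each $\varepsilon$, fix a winning strategy in (1).

Identify $T$ with $\{1,\dots,N\}$. Let $\alpha\in I^N$, with $\alpha_t=(Y_t,\varepsilon_t)$. If $t_1\prec\dots\prec t_i=t$ is the chain below $t$, let $y_t(\alpha)\in S_{Y_t}$ be the answer of the $\varepsilon_{t_1}$-strategy to the moves $Y_{t_1},\dots,Y_{t_i}$. Thus $y_t(\alpha)$ depends only on $(\alpha_s)_{s\preceq t}$. Define a seminorm by
$$
\Big\|\sum a_tx_t\Big\|=\operatorname{Lim}\Big\|\sum a_ty_t(\alpha)\Big\|,
\qquad \operatorname{Lim}=\lim_{\alpha_1,\mathcal U}\cdots\lim_{\alpha_N,\mathcal U}.
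$$
Since $\operatorname{Lim}\varepsilon_t=0$ for every $t$, (a) holds.

For (b), choose a norm-one functional $\varphi_\alpha$ norming $\sum_{s\in S}a_sy_s(\alpha)$. As $S$ is closed, we can make it depend only on $(\alpha_s)_{s\in S}$.

Let $t\notin S$. Taking the limits in $\alpha_N,\dots,\alpha_{t+1}$ turns $\varphi_\alpha(y_t(\alpha))$ into $\psi(y_t(\alpha))$, where $\psi\in X^*$ is an iterated weak\* limit that does not depend on $\alpha_t$. The limit in $\alpha_t$ is then zero, because eventually $Y_t\subset\ker\psi$. Hence
$$
\Big\|\sum_{s\in S}a_sx_s\Big\|
=\operatorname{Lim}\varphi_\alpha\Big(\sum_{t\in T}a_ty_t(\alpha)\Big)
\le\Big\|\sum_{t\in T}a_tx_t\Big\|.
$$
Initial intervals of the list are closed and $\|x_t\|=1$. So the seminorm is a norm, and the basis is monotone.

For (c), write the normalized blocks as $z_j=\sum_{t\in T_j}c_tx_t$, where the intervals $T_1<\dots<T_k$ partition $T$. Put $z_j(\alpha)=\sum_{t\in T_j}c_ty_t(\alpha)$. The operation $\operatorname{Lim}$ is the limit along the product ultrafilter. Along it, the equi-Lipschitz functions $b\mapsto\|\sum b_jz_j(\alpha)\|$ converge to $\|\sum b_jz_j\|$ pointwise, hence uniformly on bounded sets.

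Given $\varepsilon>0$, it follows that for $\mathcal U$-most $\alpha_1$, for $\mathcal U$-most $\alpha_2$, and so on, the normalized vectors $z_j(\alpha)/\|z_j(\alpha)\|$ are $(1+\varepsilon)$-equivalent to $(z_j)$. When the opponent's $j$th move is $Z_j$, choose the $\alpha_t$, $t\in T_j$, successively in these large sets and with $Y_t\subset Z_j$. Answer with $z_j(\alpha)/\|z_j(\alpha)\|\in Z_j$. This strategy wins. ∎

Taking $T$ to be a chain shows that every asymptotic basis is monotone. In particular, the bound on basis constants included in the definition in [MMT] is automatic.

## 3. The case $1<p<\infty$

For $1<r<\infty$ there is $A_r\ge1$ such that, for all scalars $u,v$,
$$
|u+v|^r\le |u|^r+r\operatorname{Re}\big(|u|^{r-2}\bar u v\big)+A_r|v|^r+A_r\mathbf 1_{r>2}\,|u|^{r-2}|v|^2. \tag{2}
$$
The terms containing $u$ on the right are read as zero when $u=0$. To check (2), take $u=1$ by homogeneity. For $|v|\le1/2$ use Taylor's formula; for $|v|\ge1/2$ every term is $O(|v|^r)$.

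The next lemma is a finite form of the Kadec–Pełczyński alternative [KP]. Passing to the dual when $p<2$ is in the spirit of [JO].

**Lemma 2.** *Given $1<r<\infty$, $K\ge1$ and $\delta>0$, there is $m_0=m_0(r,K,\delta)$ with the following property. Let $y_1,\dots,y_m\in\ell_r^N$ be a $K$-unconditional sequence with $\|y_j\|\le K$. Suppose that, for every $k$, any $k$ of these vectors span a space $K$-isomorphic to $\ell_r^k$. If $\|x\|\le K$ and $|a|\le1$, then all but at most $m_0$ indices $j$ satisfy*
$$
\|x+ay_j\|^r\le\|x\|^r+A_r\|ay_j\|^r+\delta .
$$

*Proof.* Implicit constants depend only on $r,K,\delta$. Put
$$
\varphi(y)=\sum_i|x(i)|^{r-2}\overline{x(i)}\,y(i),\qquad
H(y)=\mathbf 1_{r>2}\sum_i|x(i)|^{r-2}|y(i)|^2 .
$$
Hölder's inequality gives $|\varphi(y)|\lesssim\|y\|$ and $H(y)\lesssim\|y\|^2$. By (2), it suffices to bound the sizes of
$$
J=\{j:r\operatorname{Re}\varphi(ay_j)>\delta/2\},\qquad J'=\{j:A_rH(y_j)>\delta/2\}.
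$$
Unconditionality and type give
$$
|J|\lesssim\Big\|\sum_{j\in J}y_j\Big\|\lesssim\mathbb E\Big\|\sum_{j\in J}\sigma_jy_j\Big\|\lesssim|J|^{1/\min(r,2)},
$$
so $|J|\lesssim1$.

The set $J'$ is empty unless $r>2$. In that case, for scalars $(b_j)_{j\in J'}$,
$$
\sum|b_j|^2\lesssim\mathbb E\,H\Big(\sum\sigma_jb_jy_j\Big)\lesssim\mathbb E\Big\|\sum\sigma_jb_jy_j\Big\|^2\lesssim\sum|b_j|^2 .
$$
By unconditionality, $(y_j)_{j\in J'}$ is equivalent to an orthonormal basis. Its span is also $K$-isomorphic to $\ell_r^{|J'|}$, so $|J'|^{1/2-1/r}\lesssim1$. ∎

**Proof of the theorem for $1<p<\infty$.** Let $q$ be conjugate to $p$. Put $K=4nC^3$ and choose
$$
m>m_0(p,K,1/n)+m_0(q,K,1/n).
$$
Apply Lemma 1 to the forest of nonempty sequences in $\{1,\dots,m\}$ of length at most $n$. By (c), there is an isomorphism $\Phi:F\to\ell_p^N$ with $\|z\|\le\|\Phi z\|\le C\|z\|$. Let $f_t=\Phi x_t$, and let $(g_t)\subset\ell_q^N$ be the dual basis.

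Let $S$ be any set of siblings, counting the roots as siblings. It is the difference of two nested closed sets, so $\|P_S\|\le2$. We obtain three facts.

- We have $\|f_t\|\le C$ and $\|g_t\|\le2$.
- Both $(f_t)_{t\in S}$ and $(g_t)_{t\in S}$ are $4C$-unconditional.
- By (c), $\operatorname{span}(f_t)_{t\in S}$ is $C^2$-isomorphic to $\ell_p^{|S|}$. It is the range of the projection $\Phi P_S\Phi^{-1}$, of norm at most $2C$. The range of the adjoint projection is $\operatorname{span}(g_t)_{t\in S}$, which is therefore $2C^3$-isomorphic to $\ell_q^{|S|}$.

Thus Lemma 2 applies to each family of siblings, both in $\ell_p^N$ and in $\ell_q^N$.

Let $\|a\|_p=1$, and choose $b$ with $\|b\|_q=1$ and $\sum a_ib_i=1$. Choose a branch $t_1\prec\dots\prec t_n$ one node at a time. At step $i$, apply Lemma 2 with $\delta=1/n$ twice: to the vector $\sum_{k<i}a_kf_{t_k}$ with scalar $a_i$, and to the vector $\sum_{k<i}b_kg_{t_k}$ with scalar $b_i$. One of the $m$ candidates for $t_i$ satisfies both conclusions. Summing over $i$ gives
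$$
\Big\|\sum a_if_{t_i}\Big\|_p^p\le A_pC^p+1,\qquad
\Big\|\sum b_ig_{t_i}\Big\|_q^q\le A_q2^q+1 .
$$
These two vectors pair to $1$, so the second bound gives a lower bound for the norm of the first vector. By Lemma 1(a),
$$
C^{-1}(A_q2^q+1)^{-1/q}\le\Big\|\sum a_ie_i\Big\|\le C(A_p+1)^{1/p}. \qquad ∎
$$

## 4. Superposition, and the case $p=\infty$

The following lemma is due to Lindenstrauss and Pełczyński [LP]. We include a short proof.

**Lemma 3.** *Let $P_1,\dots,P_m$ be projections on a normed space $G$, with $\|\sum\sigma_jP_j\|\le K$ for all signs.*

*(i) If $d_{BM}(G,\ell_1^N)\le D$, then $\sum_j\|P_jx\|\le4D^2K^2\|x\|$.*

*(ii) If $d_{BM}(G,\ell_\infty^N)\le D$ and $\sum P_j=\mathrm{Id}$, then $\|x\|\le4D^2K^2\max_j\|P_jx\|$.*

*Proof.* (i) Identify $G$ with $\mathbb K^N$ so that $\|x\|\le\|x\|_1\le D\|x\|$. The inequalities of Minkowski and Khintchine give
$$
\Big(\sum_j\|P_jx\|^2\Big)^{1/2}\le\sum_k\Big(\sum_j|(P_jx)(k)|^2\Big)^{1/2}\le2DK\|x\|. \tag{3}
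$$
The coordinate vectors $\delta_k$ have norm at most $1$. Since $P_j^2=P_j$,
$$
\sum_j\|P_jx\|\le\sum_k\sum_j|(P_jx)(k)|\,\|P_j\delta_k\|\le(2DK)^2\|x\|.
$$
The last step is Cauchy–Schwarz in $j$, followed by (3) for $\delta_k$ and for $x$.

(ii) Let $\varphi$ be a norm-one functional norming $x$. Write $\|x\|=\sum_j(P_j^*\varphi)(P_jx)$ and apply (i) in $G^*$. ∎

From now on $p\in\{1,\infty\}$ and $D=16C^3$.

**Lemma 4 (superposition).** *Let $W$ be a linearly ordered set and $W_0\subset W$ a finite subset. For each $\gamma$ in a finite set $\Gamma$, take points $w_{\gamma,1}<\dots<w_{\gamma,n}$ of $W$ and scalars $\lambda_{\gamma,1},\dots,\lambda_{\gamma,n}$. Suppose that*
$$
\|h\|_G=\bigg\|\Big(\Big\|\sum_i\lambda_{\gamma,i}\,h(w_{\gamma,i})\,e_i\Big\|\Big)_{\gamma\in\Gamma}\bigg\|_p
$$
*is a norm on the space $G$ of functions on $W$ supported in $W_0$. Then $d_{BM}(G,\ell_p^{|W_0|})\le D$.*

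*Proof.* Apply Lemma 1 to the disjoint union of chains $T=\Gamma\times\{1,\dots,n\}$, listed so that $w_{\gamma,i}$ is nondecreasing. Every union of these chains is closed. So the projections $P_\gamma$ onto the chains satisfy $\|P_\gamma\|\le1$ and $\|\sum\sigma_\gamma P_\gamma\|\le2$. As $F$ is $C$-isomorphic to $\ell_p^{|T|}$, Lemma 3 shows that its norm is $16C^2$-equivalent to $\|(\|P_\gamma x\|)_\gamma\|_p$.

By Lemma 1(a), the map
$$
h\mapsto\sum_{\gamma,i}\lambda_{\gamma,i}\,h(w_{\gamma,i})\,x_{\gamma,i}
$$
is therefore a $16C^2$-isomorphism from $G$ onto its range. It sends the coordinate vectors of $G$ to successive blocks, so Lemma 1(c) finishes the proof. ∎

Take $W=W_0=\{1,\dots,n\}$, $\Gamma=\{\pm1\}^n$, $w_{\sigma,i}=i$ and $\lambda_{\sigma,i}=\sigma_i$. The resulting norm is invariant under changes of sign. Hence Lemma 3 applies to its coordinate projections with $K=1$.

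**Proof of the theorem for $p=\infty$.** Monotonicity and Lemma 3(ii) give
$$
\tfrac12\max_i|a_i|\le\Big\|\sum a_ie_i\Big\|\le\max_\sigma\Big\|\sum\sigma_ia_ie_i\Big\|\le4D^2\max_i|a_i|. \qquad ∎
$$

For $p=1$, the same construction and Lemma 3(i) give
$$
\mathbb E\Big\|\sum\sigma_ia_ie_i\Big\|\ge c\sum|a_i|,\qquad c=\frac1{4D^2}. \tag{4}
$$
It remains to remove the random signs.

## 5. The case $p=1$

If $\|\sum a_ie_i\|$ is much smaller than the average in (4), superposition produces a norm that behaves like the $L_1$ norm of a gradient. Such a norm has large complemented Euclidean subspaces, which Lemma 3 forbids.

The motivation is Kislyakov's theorem that $W^{1,1}$ in two or more variables is not isomorphic to an $L_1$-space [K]. The projection comes from averaging gradients, an idea of Lindenstrauss [L], in the form used by Godefroy and Kalton [GK].

For $b\in\mathbb K^d$, write $f_b(x)=\langle b,x\rangle=\sum b_jx_j$.

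**Lemma 5.** *For every $d$ there is a pair $(\xi,\xi')$ of random points of $\mathbb Z^d$ with the following properties. The set $V$ of values that $\xi$ or $\xi'$ takes with positive probability is finite. Moreover, writing $\Delta(f)=\mathbb E|f(\xi')-f(\xi)|$, there is a linear map $B:\mathbb K^V\to\mathbb K^d$ such that*
$$
Bf_b=b,\qquad\Delta(f_b)\le\|b\|_2,\qquad\|Bf\|_2\le2\Delta(f).
$$

*Proof.* List $\{\pm1\}^d$ as $v_1,\dots,v_m$. Take independent random variables $s_1,\dots,s_m,\kappa,Z$, where the $s_k$ are uniform on $[0,1]$, $\kappa$ is uniform on $\{1,\dots,m\}$, and $Z\in\mathbb R^d$ has a smooth compactly supported density. Put $S=\sum s_kv_k$.

For $f:\mathbb Z^d\to\mathbb K$, the function $\tilde f(z)=\mathbb Ef(\lfloor z+Z\rfloor)$ is smooth on $\mathbb R^d$. Here integer parts are taken coordinatewise. Define $Bf=\mathbb E\nabla\tilde f(S)$. The fundamental theorem of calculus in the variable $s_k$ gives
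$$
\langle Bf,v_k\rangle=\mathbb E\big[f(\xi_k+v_k)-f(\xi_k)\big],\qquad\xi_k=\lfloor S-s_kv_k+Z\rfloor. \tag{5}
$$
Set $\xi=\xi_\kappa$ and $\xi'=\xi_\kappa+v_\kappa$. Both are bounded. By Khintchine's inequality and (5),
$$
\|Bf\|_2\le2\,\mathbb E|\langle Bf,v_\kappa\rangle|\le2\Delta(f).
$$
In particular, $Bf$ depends only on $f|_V$.

For $f=f_b$, (5) reads $\langle Bf_b,v_k\rangle=\langle b,v_k\rangle$ for all $k$, so $Bf_b=b$. Finally, $\Delta(f_b)=\mathbb E|\langle b,v_\kappa\rangle|\le\|b\|_2$. ∎

**Proof of the theorem for $p=1$.** Put $K=12/c$ and fix an integer $d$ with $\sqrt d>4D^2K^3$. Apply Lemma 5, and let $R=\max_{x\in V}\|x\|_2\ge1$. The number $R$ depends only on $C$.

Let $\sum|a_i|=1$, and put $u_i=a_ie_i$. The upper estimate $\|\sum u_i\|\le1$ is trivial. We show that $\|\sum u_i\|>1/R$. Suppose instead that
$$
\Big\|\sum u_i\Big\|\le1/R .
$$

*Step 1: recovering the gradient.* Take signs $\sigma_i$ independent of $(\xi,\xi')$. Let $\zeta_i=\xi'$ if $\sigma_i=1$, and $\zeta_i=\xi$ otherwise. For $f\in\mathbb K^V$ put $\rho(f)=\mathbb E\|\sum_if(\zeta_i)u_i\|$. Then
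$$
\frac c2\,\Delta(f)\le\rho(f)\le\Delta(f)+\frac{\|f\|_\infty}R. \tag{6}
$$
For the upper bound, write $f(\zeta_i)=(f(\zeta_i)-f(\xi))+f(\xi)$. For the lower bound, subtract from $\sum f(\zeta_i)u_i$ the identically distributed sum obtained by reversing all signs. The difference is $(f(\xi')-f(\xi))\sum\sigma_iu_i$, whose expected norm is at least $c\Delta(f)$ by (4).

*Step 2: ordering the points.* Lemma 4 requires increasing sequences of points, so we add a time coordinate. Fix an integer $M\ge2nR$, and order $W=\mathbb Z\times V$ lexicographically. Let $G$ be the space of functions supported in $W_0=\{1,\dots,M\}\times V$, with
$$
\|h\|_G=\frac1M\sum_{t\in\mathbb Z}\mathbb E\Big\|\sum_ih(t+i,\zeta_i)\,u_i\Big\|. \tag{7}
$$
This is a norm, because the $e_i$ are linearly independent, some $a_i$ is nonzero, and each $\zeta_i$ takes every value in $V$ with positive probability.

Only the terms with $1-n\le t\le M-1$ contribute, and each expectation is a finite sum. So (7) has the form in Lemma 4, with the probabilities and the factors $a_i/M$ absorbed into the $\lambda_{\gamma,i}$. Hence $d_{BM}(G,\ell_1^{|W_0|})\le D$.

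*Step 3: a complemented Euclidean subspace.* Define $J:\ell_2^d\to G$ and $Q:G\to\ell_2^d$ by
$$
(Jb)(t,x)=f_b(x)\quad(1\le t\le M),\qquad
Qh=B\bar h,\quad\text{where }\ \bar h=\frac1M\sum_th(t,\cdot).
$$
Then $QJ=\mathrm{Id}$. Moving the sum over $t$ inside the norm in (7) gives $\rho(\bar h)\le\|h\|_G$. By Lemma 5 and (6), it follows that $\|Q\|\le4/c$.

Now take $h=Jb$ in (7), and note that $|f_b|\le R\|b\|_2$ on $V$. There are at most $M$ terms with $0\le t\le M-n$. Each equals $\rho(f_b)$, which is at most $2\|b\|_2$ by (6). There are fewer than $2n$ other nonzero terms, each at most $R\|b\|_2$. Thus $\|J\|\le2+2nR/M\le3$, and $\|J\|\|Q\|\le K$.

Let $\pi_j$ be the coordinate projections of $\ell_2^d$. The projections $P_j=J\pi_jQ$ on $G$ satisfy $\|\sum\sigma_jP_j\|\le K$. Lemma 3(i), applied to $h=J(1,\dots,1)$, gives
$$
d=\sum_j\|QP_jh\|_2\le4D^2K^2\,\|Q\|\,\|h\|_G\le4D^2K^3\sqrt d .
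$$
This contradicts the choice of $d$. Therefore, for all scalars,
$$
\frac1R\sum|a_i|\le\Big\|\sum a_ie_i\Big\|\le\sum|a_i| . \qquad ∎
$$
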